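\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GX}{\mathcal{G}\!X}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\NU}{N^1}

\title[Small modifications via algebraic cuts]{Small modifications of varieties
with a $\C^*$-action via algebraic cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

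\begin{document}

\begin{abstract}
Let $X$ be a smooth projective variety of Picard number one with an equalized
$\C^*$-action. Occhetta, Romano, Sol\'a Conde and Wi\'sniewski proved that the
blowup of $X$ along the sink and the source is a Mori dream space, and
determined its small $\Q$-factorial modifications. We give a short proof of
their theorem. The blowup and all its modifications are GIT quotients of
$X\times\PP^1$ by the diagonal action, and their nef and movable cones can be
read off from one formula for the invariant sections.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A polarized projective variety with a $\C^*$-action has one geometric GIT
quotient for each interval between consecutive weights of the polarization at
the fixed points. The birational maps relating these quotients are well
understood, thanks to Guillemin and Sternberg \cite{GS}, Brion and Procesi
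\cite{BP}, Thaddeus \cite{Th}, and Dolgachev and Hu \cite{DH}. They are the
model for the theory of Mori dream spaces of Hu and Keel \cite{HK}.

Occhetta, Romano, Sol\'a Conde and Wi\'sniewski showed that pairs of such
quotients also classify the small $\Q$-factorial modifications (SQMs) of a
blowup of the variety itself. The purpose of this paper is to give a simpler
proof of their result, which reads as follows (the terminology is recalled in
Section \ref{sec:prelim}).

\begin{theorem}[{\cite[Theorem 1.1]{ORSW}}]\label{thm:main}
Consider a nontrivial equalized $\C^*$-action of criticality $r$ on a smooth
complex projective variety $X$ of Picard number one, whose sink $Y_0$ and source
$Y_r$ have positive dimension. Let $X^\flat$ be the blowup of $X$ along
$Y_0\cup Y_r$.
\begin{enumerate}
\item The geometric quotients $\GX(i,i+1)$, $0\le i\le r-1$, are smooth, and
each natural map $\GX(i-1,i)\dashrightarrow\GX(i,i+1)$ is a flip.
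\item $X^\flat$ is a Mori dream space.
\item For $0\le i\le j\le r-1$, exactly one SQM $X(i,j)$ of $X^\flat$ is smooth
and carries a $\C^*$-action with sink $\GX(i,i+1)$ and source $\GX(j,j+1)$.
\item $X^\flat$ has no other SQMs.
\end{enumerate}
\end{theorem}

As in \cite{ORSW}, the flips in (1) are $D$-flips, and we also prove that each
of them is a smooth blowup followed by a smooth blowdown. In (3) the action is
the one induced from $X$, and the quotients are identified with the sink and the
source by sending a general orbit to its two limits (see Section
\ref{ssec:example}). The indices in \cite{ORSW} are printed as running up to
$r$, but $\GX(j,j+1)$ is defined only for $j\le r-1$.

The proof in \cite{ORSW} reaches $X(i,j)$ from $X^\flat$ one flip at a time. At
each step a normal bundle is computed, the flipped variety is obtained as a
complex manifold by Nakano's criterion, and its projectivity is proved by
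finding a supporting divisor. The cones are then determined through a separate
study of base loci. Later, Barban, Romano, Sol\'a Conde and Urbinati \cite{BRSU}
constructed such modifications, called \emph{prunings}, as projective spectra
and for any normal $X$. Their smoothness and their nef cones are treated again
in \cite[Section 3]{ORSWchow}, by the recursion of \cite{ORSW}.

Here we obtain all the varieties at once, as GIT quotients
\[
X(i,j)=(X\times\PP^1)\git\C^*
\]
for different linearized polarizations. They are projective by construction, and
smooth because the action on the semistable locus is free. The sink and the
source are the quotients of $X\times\{0\}$ and $X\times\{\infty\}$. The unstable
locus has codimension at least two, so sections of line bundles on $X(i,j)$ are
invariant sections on $X\times\PP^1$, and these are given by formula
\eqref{eq:sections}. No induction, contraction criterion or computation of
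intersection numbers is needed. Besides standard facts on divisors, we use only
the Bia{\l}ynicki-Birula theorem, the existence of GIT quotients, and Luna's
slice theorem.

The ingredients are not new. The quotient above is a two-sided version of
Lerman's symplectic cut \cite{Le}, made algebraic by Edidin and Graham
\cite{EG}, who already use $X\times\PP^1$ to prove that a one-sided cut is
projective. It is also a case of the master space of \cite[Section 3]{Th}. The
comparison of divisors on a quotient with linearizations (Proposition
\ref{prop:descent}) follows \cite[Lemma 2.2 and Theorem 2.3]{HK}. The spaces in
\eqref{eq:sections} appear as spaces of sections on $X^\flat$ in
\cite[Lemma 2.5]{ORSW}, and adding one variable for each fixed divisor is
familiar from the description of Cox rings by Hausen and S\"u{\ss} \cite{HS}.
Our contribution is to see that $X^\flat$ and its SQMs are cuts of $X$, and that
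this yields the whole theorem directly.

\medskip
\noindent{\bf Outline:} Section \ref{sec:prelim} collects what we need on
weights and quotients. Part (1) of Theorem \ref{thm:main} is proved in Section
\ref{sec:flips}, and parts (2)--(4) in Section \ref{sec:cuts}. Section
\ref{sec:compl}, which is not used in the proof, contains an example and some
complements, among them the case of an isolated sink or source.

\section{Preliminaries}\label{sec:prelim}

We work over $\C$. An open subset of a variety is \emph{big} if its complement
has codimension at least two. A $\Q$-divisor is \emph{movable} if the complement
of its stable base locus is big. An SQM is a birational map to a normal
$\Q$-factorial projective variety which is an isomorphism between big open
subsets. Two SQMs are identified when the induced birational map between their
targets is an isomorphism.

We follow \cite[Definitions 1.9 and 1.10]{HK}. A smooth projective variety $Z$
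with $\Pic(Z)_\Q=\NU(Z)_\Q$ is a \emph{Mori dream space} if $\Mov(Z)$ is the
union of the nef cones of finitely many SQMs, among them $Z$, and each of these
cones is generated by finitely many semiample classes. A \emph{$D$-flip} is a
map $c_+^{-1}\circ c_-$, where $c_\pm\colon Z_\pm\to Z_0$ are small birational
morphisms, $-D$ is $c_-$-ample, and the strict transform of $D$ is $c_+$-ample.

\subsection{Torus actions and weights}\label{ssec:actions}

Let $X$ be a smooth projective variety with a nontrivial $\C^*$-action. We
assume that the action is \emph{equalized}, that is, every point which is not
fixed has trivial stabilizer.

\subsubsection*{Bia{\l}ynicki-Birula cells}
For a component $Y$ of the fixed locus, set
\[
X^\pm(Y):=\{x\in X\mid \lim_{t^{\pm1}\to0}tx\in Y\}.
\]
For $y\in Y$ write $T_yX=T^0\oplus T^+\oplus T^-$, according to the sign of the
weights. The Bia{\l}ynicki-Birula theorem \cite[Section 4]{BB} says that $Y$ is
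smooth, that $X^\pm(Y)$ is locally closed, and that the limit map
$X^\pm(Y)\to Y$ is, over small Zariski open sets $V\subset Y$, equivariantly
isomorphic to $V\times T^\pm\to V$. Since the action is equalized, all the
weights of $T^\pm$ are equal to $\pm1$.

\subsubsection*{The interval of a point}
Fix an ample line bundle $L$ on $X$. It admits a linearization, unique up to a
character \cite{KKLV}. The weights of $\C^*$ on the fibers of $L$ over fixed
points are the \emph{critical values}, and we choose the linearization so that
they are
\[
0=a_0<a_1<\dots<a_r=\delta.
\]
The integer $r$ is the \emph{criticality}, and $Y_i$ denotes the set of fixed
points of weight $a_i$. For $x\in X$, let $\mu_-(x)$ and $\mu_+(x)$ be the
weights at $\lim_{t\to\infty}tx$ and $\lim_{t\to0}tx$, respectively, and set
\[
I(x):=[\mu_-(x),\mu_+(x)].
\]

Let $\HH^0(X,mL)_k$ be the space of sections of weight $k$. Take $mL$ very
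ample, and embed $X$ by a basis of weight vectors. Then $t$ multiplies a
coordinate of weight $k$ by $t^{-k}$. Hence $m\mu_-(x)$ and $m\mu_+(x)$ are the
least and the greatest weight of a coordinate not vanishing at $x$. In
particular, $x$ is fixed if and only if $I(x)$ is a point.

It also follows that $\{\mu_-=0\}$ is open, and that the projection to the
coordinates of weight zero maps it onto $Y_0$. So $Y_0$ is irreducible and
$X^-(Y_0)=\{\mu_-=0\}$ is open. Likewise, $Y_r$ is irreducible and
$X^+(Y_r)=\{\mu_+=\delta\}$ is open. These two components are the \emph{sink}
and the \emph{source}; they contain the limits of the general orbit.

\subsection{GIT quotients and their divisors}\label{ssec:GIT}

For a smooth projective variety $W$ with a $\C^*$-action, let $\Lambda(W)$ be
the group of linearized line bundles, tensored with $\Q$. It is an extension of
$\Pic(W)_\Q$ by the line of rational characters. For any $N\in\Lambda(W)$, ample
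or not, let $W^{\sst}(N)$ be the open set where some invariant section of a
positive multiple of $N$ does not vanish. Multiples are always taken
sufficiently divisible.

If $N$ is ample, then $W^{\sst}(N)$ has a projective good quotient, namely
$\Proj\bigoplus_m\HH^0(W,mN)^{\C^*}$ \cite[Chapter 1, \S4]{MFK}. If the
stabilizers in $W^{\sst}(N)$ are trivial, the quotient map is a principal
$\C^*$-bundle \cite{Lu}.

\begin{proposition}\label{prop:descent}
Let $M\in\Lambda(W)$ be ample. Assume that $U:=W^{\sst}(M)$ is big and that its
points have trivial stabilizers. Then $Q:=U/\C^*$ is smooth and projective,
\[
\NU(Q)_\Q=\Pic(Q)_\Q=\Lambda(W),\qquad\text{and}\qquad
\HH^0(Q,mN)=\HH^0(W,mN)^{\C^*}
\]
for $N\in\Lambda(W)$. The class $N$ is semiample on $Q$ if and only if
$U\subset W^{\sst}(N)$. It is movable on $Q$ if and only if $W^{\sst}(N)$ is
big.
\end{proposition}

\begin{proof}
As $U\to Q$ is a principal bundle, $Q$ is smooth, and line bundles on $Q$ and
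their sections are the same as linearized line bundles on $U$ and their
invariant sections. As $W$ is smooth and $U$ is big, line bundles,
linearizations and sections extend uniquely from $U$ to $W$. In particular
$\Pic(Q)_\Q$ has finite dimension, so $\Pic^0(Q)=0$ and $\Pic(Q)_\Q=\NU(Q)_\Q$.
Finally, the preimage in $U$ of the stable base locus of $N$ is
$U\setminus W^{\sst}(N)$.
\end{proof}

Suppose that two open sets $U,U'$ satisfy these hypotheses. Then
$(U\cap U')/\C^*$ is a big open subset of both quotients. So the quotients are
SQMs of each other, and strict transform is the identity of $\Lambda(W)$. We
will compute their nef cones as the closures of the cones of semiample classes.

We return to $(X,L)$. For $\tau\in\Q$, let $L(\tau)\in\Lambda(X)$ be $L$ with
its linearization shifted so that the invariant sections of $mL(\tau)$ are
$\HH^0(X,mL)_{m\tau}$. For $0\le i\le r-1$ set
\[
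U_i:=\{x\in X\mid I(x)\supset[a_i,a_{i+1}]\}.
\]

\begin{lemma}\label{lem:interval}
For every $\tau\in\Q$:
\begin{enumerate}
\item[(a)] $X^{\sst}(L(\tau))=\{x\in X\mid\tau\in I(x)\}$;
\item[(b)] $U_i\subset X^{\sst}(L(\tau))$ if and only if $a_i\le\tau\le a_{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is the Hilbert--Mumford criterion for $\C^*$. If
$f\in\HH^0(X,mL)_{m\tau}$ and $f(x)\neq0$, then a power of $f$ is a coordinate
in an embedding as in Section \ref{ssec:actions}, so $\tau\in I(x)$. Conversely,
take coordinates $f_\pm$ of weights $m\mu_\pm(x)$ not vanishing at $x$. If
$\tau\in I(x)$, a suitable monomial $f_-^bf_+^c$ is an invariant section of a
positive multiple of $L(\tau)$.

(b) The condition is sufficient by (a). For the converse, let $Y$ be a component
of $Y_i$. Its cell $X^+(Y)$ misses the dense open set $X^+(Y_r)$, so it has
dimension less than $\dim X$, and $T^-\neq0$ along $Y$. Thus some nonfixed point
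$x$ has $\mu_-(x)=a_i$. This point lies in $U_i$, which forces $\tau\ge a_i$.
Symmetrically $T^+\ne0$ along $Y_{i+1}$, which forces $\tau\le a_{i+1}$.
\end{proof}

By (a), $U_i=X^{\sst}(L(\tau))$ for $a_i<\tau<a_{i+1}$. The \emph{geometric
quotients} of $X$ are the varieties $\GX(i,i+1):=U_i/\C^*$. The good quotient of
$X^{\sst}(L(a_i))$ is denoted by $\GX(i,i)$.

\section{Flips of the geometric quotients}\label{sec:flips}

In this section we prove part (1) of Theorem \ref{thm:main}.

\begin{setup}\label{setup}
In Sections \ref{sec:flips} and \ref{sec:cuts}, $X$ is as in Theorem
\ref{thm:main}, $L$ is as in Section \ref{ssec:actions}, and
\[
X^\circ:=X^-(Y_0)\cap X^+(Y_r)=\{x\in X\mid I(x)=[0,\delta]\}.
\]
\end{setup}

The hypotheses on the Picard number and on $\dim Y_0,\dim Y_r$ are used only
through the next lemma (cf.\ \cite[Lemma 4.4]{ORSW}).

\begin{lemma}\label{lem:big}
The open set $X^\circ$ is big, and $\Pic(X)_\Q=\Q L$.
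\end{lemma}

\begin{proof}
Every prime divisor of $X$ is ample, so it meets the positive dimensional
varieties $Y_0$ and $Y_r$. Therefore their open neighborhoods $X^-(Y_0)$ and
$X^+(Y_r)$ are big. The Albanese map of $X$ contracts the closure of a
one-dimensional orbit, which is a rational curve. All curves in $X$ are
numerically proportional, so this map is constant, and $\Pic^0(X)=0$.
\end{proof}

\subsection{Nef cones and wall crossing}

\begin{proposition}\label{prop:flip}
The variety $\GX(i,i+1)$ is smooth and projective, and its nef cone is generated
by the semiample classes $L(a_i),L(a_{i+1})\in\Lambda(X)$. For $0<i<r$, the
natural map $\GX(i-1,i)\dashrightarrow\GX(i,i+1)$ is a flip over $\GX(i,i)$, of
relative Picard number one.
\end{proposition}

\begin{proof}
The set $U_i$ contains $X^\circ$ and has no fixed points, so Proposition
\ref{prop:descent} applies. A nonzero class of $\Lambda(X)\simeq\Q^2$ with
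nonempty semistable locus is a positive multiple of some $L(\tau)$. So the first
assertion follows from Lemma \ref{lem:interval}(b).

Write $Q_-:=\GX(i-1,i)$ and $Q_+:=\GX(i,i+1)$. The class $L(a_i)$ spans the
common edge of their nef cones, and on both varieties its section ring is
$\bigoplus_m\HH^0(X,mL)_{ma_i}$. So it defines contractions
$c_\pm\colon Q_\pm\to\GX(i,i)$ of relative Picard number one, compatible with
the natural map. For a small rational $\epsilon>0$, the class
$D_\pm:=L(a_i\pm\epsilon)$ is ample on $Q_\pm$ and movable on $Q_\mp$. Since
$D_-+D_+=2L(a_i)$, the class $-D_\mp$ is $c_\pm$-ample. The curves contracted by
$c_\pm$ then lie in the stable base locus of $D_\mp$, which has codimension at
least two. Hence $c_\pm$ are small birational morphisms, and the natural map is
a $D_+$-flip.
\end{proof}

\subsection{The local form of the flips}

The following description is classical \cite{GS,BP,Th}, and holds for any pair
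$(X,L)$ as in Section \ref{ssec:actions}. It is not used in Section
\ref{sec:cuts}.

\begin{proposition}\label{prop:local}
For $0<i<r$, the map $\GX(i-1,i)\dashrightarrow\GX(i,i+1)$ becomes an
isomorphism after blowing up a smooth, possibly disconnected, center on each
side.
\end{proposition}

\begin{proof}
Let $\pi\colon Z\to\GX(i,i)$ be the quotient of $Z:=X^{\sst}(L(a_i))$, and let
$Z^\pm$ be the set of points of $Z$ having a limit in $Z$ for $t^{\pm1}\to0$. By
Lemma \ref{lem:interval}(a), $U_{i-1}=Z\setminus Z^-$ and $U_i=Z\setminus Z^+$.
We take as centers $(Z^+\setminus Z^-)/\C^*$ and $(Z^-\setminus Z^+)/\C^*$.

The claim is local over $\GX(i,i)$, and trivial away from $\pi(Y_i)$. Let
$y\in Y_i$ and $T:=T_yX$. By Luna's slice theorem \cite{Lu}, over a neighborhood
$V$ of $\pi(y)$ the map $\pi$ is the pullback of $T\to T\git\C^*$ by an \'etale
map $V\to T\git\C^*$. Limits are taken inside the fibers of $\pi$, so $Z^\pm$
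are the pullbacks of the corresponding subsets of $T$. We may therefore assume
that $Z=T^0\oplus T^+\oplus T^-$, with weights $0,1,-1$. Here $T^\pm\neq0$, by
the proof of Lemma \ref{lem:interval}(b).

Up to the factor $T^0$, the two quotients are now the total spaces of
$\cO(-1)\otimes T^\mp$ over the spaces of lines $\PP(T^\pm)$, and the centers
are the zero sections. The map $(w_+,w_-)\mapsto([w_+],[w_-],w_+\otimes w_-)$
identifies both blowups with the total space of $\cO(-1,-1)$ over
$\PP(T^+)\times\PP(T^-)$.
\end{proof}

\section{Algebraic cuts and Mori dream spaces}\label{sec:cuts}

We now prove parts (2)--(4) of Theorem \ref{thm:main}. We first construct the
varieties $X(i,j)$, then compute their cones, and finally recognize $X^\flat$
among them.

\subsection{The quotients of $X\times\PP^1$}\label{ssec:construction}

Let $u,v$ be homogeneous coordinates on $\PP^1$, set $z=u/v$, and let $\C^*$ act
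on
\[
W:=X\times\PP^1\qquad\text{by}\qquad t(x,z)=(tx,tz).
\]
Linearize $\cO_{\PP^1}(1)$ so that $u$ and $v$ have weights $0$ and $1$. For
$p,q\in\Q$ set
\[
L(p,q):=L(q)\boxtimes\cO_{\PP^1}(q-p)\in\Lambda(W).
\]
Comparing degrees and weights, we get
\begin{equation}\label{eq:sections}
\HH^0(W,mL(p,q))^{\C^*}=\bigoplus_{mp\le k\le mq}
\HH^0(X,mL)_k\cdot u^{k-mp}\,v^{mq-k}.
\end{equation}
So $W^{\sst}(L(p,q))$ is empty if $p>q$. If $p\le q$, Lemma
\ref{lem:interval}(a) gives
\begin{equation}\label{eq:ss}
(x,z)\in W^{\sst}(L(p,q))\iff
\begin{cases}
p\in I(x)&\text{if }z=0,\\
[p,q]\cap I(x)\neq\emptyset&\text{if }z\in\C^*,\\
q\in I(x)&\text{if }z=\infty.
\end{cases}
\end{equation}

The critical values divide the triangle
$\Delta:=\{(p,q)\in\R^2\mid0\le p\le q\le\delta\}$ into the polygons
\[
\Delta_{i,j}:=\Delta\cap\big([a_i,a_{i+1}]\times[a_j,a_{j+1}]\big),
\qquad0\le i\le j\le r-1.
\]
For a rational point $(p,q)$ in the interior of $\Delta_{i,j}$, the class
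$L(p,q)$ is ample, and by \eqref{eq:ss} its semistable locus is
\begin{equation}\label{eq:U}
U_{i,j}:=\big(U_i\times\{0\}\big)\cup
\big(\{\mu_-\le a_j,\ \mu_+\ge a_{i+1}\}\times\C^*\big)\cup
\big(U_j\times\{\infty\}\big).
\end{equation}
This set is big, because it contains $X^\circ\times\PP^1$. Its points have
trivial stabilizers, because those of $U_i$, $\C^*$ and $U_j$ do. By Proposition
\ref{prop:descent}, the quotients
\[
X(i,j):=U_{i,j}/\C^*
\]
are smooth projective varieties, and they are SQMs of one another.

The action on the first factor of $W$ descends to an action on $X(i,j)$:
\[
s[x,z]:=[sx,z]=[x,s^{-1}z].
\]
It fixes pointwise the divisors $\{z=0\}=\GX(i,i+1)$ and
$\{z=\infty\}=\GX(j,j+1)$. A general point $[x,z]$ tends to $[x,0]$ for
$s\to\infty$, and to $[x,\infty]$ for $s\to0$. So these two divisors are the
sink and the source of $X(i,j)$.

\subsection{The nef and movable cones}\label{ssec:cones}

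By Lemma \ref{lem:big}, $\Lambda(W)$ has a basis formed by $L$,
$\cO_{\PP^1}(1)$ and a character. The map $(p,q)\mapsto L(p,q)$ is an affine
parametrization of the plane where the coefficient of $L$ is one. We use it to
regard $\Delta$ as a subset of $\Lambda(W)_\R$.

\begin{proposition}\label{prop:cones}
The movable cone of $X(i,j)$ is the cone over $\Delta$. Its nef cone is the cone
over $\Delta_{i,j}$, and all the rational classes in this cone are semiample.
\end{proposition}

\begin{proof}
We apply the two criteria of Proposition \ref{prop:descent} to a nonzero class
$N\in\Lambda(W)$. If the coefficient of $L$ in $N$ is negative, the multiples of
$N$ have no nonzero sections. If it is zero, their invariant sections are
spanned by powers of at most one nonconstant monomial in $u,v$. In both cases
$N$ is not movable. So we may assume that $N=L(p,q)$, with $p\le q$.

By \eqref{eq:ss}, $W^{\sst}(N)$ misses the divisor $X\times\{0\}$ if $p<0$, and
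misses $X\times\{\infty\}$ if $q>\delta$. Otherwise it contains
$X^\circ\times\PP^1$. So $N$ is movable exactly when $(p,q)\in\Delta$.

If $(p,q)\in\Delta_{i,j}$, then $U_{i,j}\subset W^{\sst}(N)$ by \eqref{eq:ss}
and \eqref{eq:U}. Conversely, restricting this inclusion to $z=0$ and $z=\infty$
gives $U_i\subset X^{\sst}(L(p))$ and $U_j\subset X^{\sst}(L(q))$, and then
$(p,q)\in\Delta_{i,j}$ by Lemma \ref{lem:interval}(b). So $N$ is semiample
exactly when $(p,q)\in\Delta_{i,j}$.
\end{proof}

\subsection{The blowup $X^\flat$ and its small modifications}\label{ssec:end}

\begin{proposition}\label{prop:blowup}
The map $(x,z)\mapsto z^{-1}x$ induces an equivariant morphism
$\beta\colon X(0,r-1)\to X$, which is the blowup along $Y_0\cup Y_r$.
\end{proposition}

\begin{proof}
By \eqref{eq:U}, $U_{0,r-1}$ is the union of the three invariant open sets
\[
\big(X\setminus(Y_0\cup Y_r)\big)\times\C^*,\qquad
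U_0\times(\PP^1\setminus\{\infty\}),\qquad
U_{r-1}\times(\PP^1\setminus\{0\}),
\]
where $U_0=X^-(Y_0)\setminus Y_0$ and $U_{r-1}=X^+(Y_r)\setminus Y_r$. The map
identifies the quotient of the first set with $X\setminus(Y_0\cup Y_r)$.

Over a small open set $V\subset Y_0$, the cell $X^-(Y_0)$ is $V\times T^-$, with
action $t(y,w)=(y,t^{-1}w)$. There the second set is
$V\times(T^-\setminus\{0\})\times\C$, and our map is $(y,w,z)\mapsto(y,zw)$,
which is regular also at $z=0$. Now $(w,z)\mapsto([w],zw)$ identifies
$((T^-\setminus\{0\})\times\C)/\C^*$ with the blowup of $T^-$ at the origin. So
the quotient of the second set is the blowup of $X^-(Y_0)$ along $Y_0$.
Symmetrically, the quotient of the third is the blowup of $X^+(Y_r)$ along
$Y_r$.

These three quotients are the preimages of the open sets
$X\setminus(Y_0\cup Y_r)$, $X^-(Y_0)$ and $X^+(Y_r)$, which cover $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
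Part (1) is Proposition \ref{prop:flip}. By Proposition \ref{prop:blowup},
$X^\flat=X(0,r-1)$, so the $X(i,j)$ are smooth equivariant SQMs of $X^\flat$.
Part (2) now follows from Proposition \ref{prop:cones}, because the polygons
$\Delta_{i,j}$ have rational vertices and cover $\Delta$.

For (4), let $X'$ be any SQM of $X^\flat$. Its ample classes form a nonempty
open subset of $\Pic(X')_\Q=\Pic(X^\flat)_\Q$, contained in $\Mov(X^\flat)$. So
one of them lies in the interior of some $\Nef(X(i,j))$, and is ample on
$X(i,j)$ as well. Both $X'$ and $X(i,j)$ are then the projective spectrum of its
section ring, and they coincide as SQMs.

Existence in (3) was shown in Section \ref{ssec:construction}. For uniqueness,
by (4) it suffices to consider a variety $X(i',j')$ with sink $\GX(i,i+1)$ and
source $\GX(j,j+1)$. Then the natural map
$\GX(i,i+1)\dashrightarrow\GX(i',i'+1)$ is an isomorphism. So the two quotients
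have the same nef cone in $\Lambda(X)_\R$, and $i=i'$ by Proposition
\ref{prop:flip}. In the same way $j=j'$.
\end{proof}

\section{An example and some complements}\label{sec:compl}

\subsection{A Grassmannian}\label{ssec:example}

Let $X$ be the Grassmannian of two-dimensional subspaces of $\C^n\oplus\C^n$,
$n\ge3$, and let $\C^*$ act with weights $0$ and $1$ on the summands (cf.\
\cite[Section 5.4]{ORSW}). The action is equalized, $r=2$, and the sink and the
source are the Grassmannians of the summands. So $X^\flat$ has exactly three
SQMs: $X(0,0)$, $X(0,1)=X^\flat$ and $X(1,1)$.

Exchanging the summands inverts the action on $X$, so $\GX(0,1)$ and $\GX(1,2)$
are abstractly isomorphic. However, $X(0,0)$ and $X(0,1)$ are not isomorphic,
since their nef cones have three and four extremal rays. This is why uniqueness
in Theorem \ref{thm:main}(3) has to refer to the natural identifications of the
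sink and the source with quotients of $X$.

\subsection{Divisor classes and flips of the modifications}

\begin{remark}
Our $X(i,j)$ is called $X(i,j+1)$ in \cite[Section 4]{ORSW}, and our classes
$L(p,q)$ agree with the ones used there. Indeed, the sections
$f\,u^kv^{m\delta-k}$ in \eqref{eq:sections} are the coordinates of $z^{-1}x$,
so $L(0,\delta)=\beta^*L$ on $X^\flat$. The exceptional divisors
$Y_0^\flat,Y_r^\flat$ are cut out by $u$ and $v$. In \eqref{eq:sections},
multiplication by $u^m$ lowers $p$ by one, and multiplication by $v^m$ raises
$q$ by one. Hence
\[
L(p,q)=\beta^*L-pY_0^\flat-(\delta-q)Y_r^\flat.
\]
\end{remark}

\begin{remark}
Let $(p,q)$ be a rational point in the interior of an edge shared by two
polygons $\Delta_{i,j}$. The classes $L(p\pm\epsilon,q\pm\epsilon)$ lie on the
two sides of the edge, and differ by a character. So the corresponding SQMs are
consecutive geometric quotients of the equalized action on $W$, polarized by a
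multiple of $L\boxtimes\cO_{\PP^1}(q-p)$. The second paragraph of the proof of
Proposition \ref{prop:flip}, with $L(p,q)$ in place of $L(a_i)$, shows that the
equivariant map between them is a flip. By Proposition \ref{prop:local} it is a
smooth blowup followed by a smooth blowdown.
\end{remark}

\subsection{Isolated sink or source}

As in \cite[Section 4]{ORSW}, let us now allow $Y_0$ and $Y_r$ to be points,
assuming that neither is a divisor. We still have $\Pic(X)_\Q=\Q L$, and the
cell of an extremal component of positive dimension is still big.

If $Y_0$ is a point, then $X^-(Y_0)$ is an affine space. Its complement
$\{\mu_-\ge a_1\}$ is then a divisor whose components freely generate $\Pic(X)$,
so it is irreducible. Hence $r\ge2$, because $Y_r$ is not a divisor, and the
proper closed subset $\{\mu_-\ge a_2\}$ of this divisor has codimension at least
two in $X$. The case in which $Y_r$ is a point is symmetric.

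For $(p,q)\in\Delta$, the complement of $W^{\sst}(L(p,q))$ agrees in codimension
one with $(\{\mu_->q\}\cup\{\mu_+<p\})\times\C^*$, by \eqref{eq:ss}. So
$W^{\sst}(L(p,q))$ is big exactly when $(p,q)$ lies in the polygon
$\Delta'\subset\Delta$ obtained by imposing $q\ge a_1$ if $Y_0$ is a point, and
$p\le a_{r-1}$ if $Y_r$ is a point. This polygon is the union of the
$\Delta_{i,j}$, omitting $\Delta_{0,0}$ in the first case and
$\Delta_{r-1,r-1}$ in the second. In particular it contains $\Delta_{0,r-1}$.

For the remaining indices $U_{i,j}$ is big, so Propositions \ref{prop:cones} and
\ref{prop:blowup} hold with the same proofs, with $\Delta'$ in place of
$\Delta$. As in Section \ref{ssec:end}, we conclude that $X^\flat$ is a Mori
dream space whose SQMs are the smooth varieties $X(i,j)$ with
$\Delta_{i,j}\subset\Delta'$. This recovers
\cite[Remark 4.8 and Theorem 4.10]{ORSW}.

\end{document}
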